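# The mean spatial shape of avalanches near their seed

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the mean shape of seed-centered avalanches of fixed size at the depinning transition of an elastic interface in short-range disorder, in dimension $d=d_{\rm uc}-\epsilon$. The best available result is a one-loop calculation for short-range elasticity. Its large-momentum logarithm was read as a tail exponent $4-4\epsilon/9$, larger than $d+\zeta$, where $\zeta$ is the roughness exponent. We show that this logarithm does not exponentiate. The leading logarithms are summed instead by a one-dimensional diffusion built from the whole fixed-point function of the functional renormalization group. We obtain (i) the tail exponent, which equals $d+\zeta$, and its universal amplitude to order $\epsilon$; (ii) the crossover to this tail; (iii) the law of the local size at the seed, which differs from mean field even at $d_{\rm uc}$; (iv) the complete one-loop shape for long-range elasticity.

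## Introduction, goal and outline of the paper

### Avalanches and their spatial shape

A slowly driven interface in a random medium advances by avalanches. Each one starts at a point, its *seed*, and displaces the point $x$ by an amount $S_x$. Thiery and Le Doussal [1, 2] proposed to average this profile over avalanches with seed at the origin and fixed total size $S=\int_xS_x$. In the scaling regime, in Fourier and in real space,

$$\langle S_q\rangle_S=S\,\tilde{\mathcal F}(q\ell),\qquad \langle S_x\rangle_S=S\ell^{-d}\mathcal F(x/\ell),\qquad S=S_m(\mu\ell)^{d+\zeta}.\tag{1}$$

The last relation defines $\ell$. Here $1/\mu$ is the infrared cutoff length and $S_m=\langle S^2\rangle/2\langle S\rangle$.

For short-range elasticity they computed $\tilde{\mathcal F}$ to one loop and found

$$\tilde{\mathcal F}(q)\simeq 2q^{-4}\Big[1+\frac{4\epsilon}{9}\ln q+O(\epsilon)\Big],\qquad q\gg1.\tag{2}$$

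They interpreted this as a tail $q^{-\tilde\eta}$ with $\tilde\eta=4-4\epsilon/9$, that is, a cusp $|x|^{5\epsilon/9}$ at the seed. They also formulated the guess $\tilde\eta=d+\zeta$, which makes the cusp independent of $S$, and rejected it because of (2).

Other work on spatial shapes [3, 4, 5], reviewed in part in [6], treats the mean-field Brownian force model (BFM) or gives scaling arguments for the edge of an avalanche. To our knowledge, the exponent of [2] has not been revised, and the seed-centered shape for long-range elasticity is known only in mean field.

### The method and the results obtained

The calculation of [2] follows [7] and expands the disorder correlator $\Delta(u)$ around $u=0^+$. This is justified when displacements are $O(\epsilon)$ compared with the range of $\Delta$. At the seed, however, all scales between $1/q$ and $\ell$ add to the displacement, and the ratio becomes $\epsilon\ln(q\ell)$. The tail therefore depends on the whole function $\Delta$.

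We treat this regime by combining Wilson's operator product expansion [8] with the functional renormalization group (FRG) [9, 10, 11]. For an elastic kernel $|q|^\gamma$ and $\epsilon=2\gamma-d$, we find the following.

(i) *The tail and the cusp.* As $q\to\infty$,

$$\tilde{\mathcal F}(q)\simeq A\,q^{-(d+\zeta)},\qquad A=1-\frac{2\epsilon}{3}\big[\psi(\gamma)-\psi(\gamma/2)\big]+O(\epsilon^2).\tag{3}$$

The cusp is thus $|x|^\zeta$, with an amplitude independent of $S$. For $\gamma=2$ the exponent is $4-2\epsilon/3+O(\epsilon^2)$ instead of $4-4\epsilon/9$, and the amplitude tends to $1$ instead of $2$ as $\epsilon\to0$.

(ii) *The crossover.* For $q\gg1$, the sum of all terms $(\epsilon\ln q)^n$ is

$$\tilde{\mathcal F}(q)\simeq q^{-(d+\zeta)}\big[1+\Psi(\zeta\ln q)+O(\epsilon)\big].\tag{4}$$

The universal function $\Psi$, defined in (III.2), decreases from $1$ to $0$. Expanding (4) to first order gives back (2).

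(iii) *The local size at the seed.* Its law is given by (III.9). As $\epsilon\to0$, the ratio of $\mathcal F(0)$ to its BFM value tends to a number between $2$ and $9/4$. The corresponding result at $d=d_{\rm uc}$ is (III.11).

(iv) *The body of the shape.* Equation (IV.5) gives $\tilde{\mathcal F}(q)$ to order $\epsilon$ at fixed $q$ for every $\gamma$. This includes the long-range case $\gamma=1$, listed as an open problem in [1].

*Status of the results.* The derivations are those of perturbative field theory, as in [1, 2], and are not mathematical proofs about a microscopic model. The exponent to order $\epsilon$ and the results (ii)–(iv) follow from explicit one-loop calculations and the renormalization group. The relation $\tilde\eta=d+\zeta$ to all orders uses the usual assumption that the theory and its composite operators are renormalizable beyond one loop. So does the identification of the $O(\epsilon)$ term of $A$. We report no simulations.

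### Outline

Section I recalls the field theory. Section II derives the short-distance expansion and renormalizes the operators that appear in it. Section III solves the flow and obtains (i)–(iii). Section IV derives (iv) and compares our results with independent ones.

## Index of notations

- $\int_x=\int d^dx$ and $\int_p=\int d^dp/(2\pi)^d$. For radial functions $\int_p=K\int p^{d-1}dp$, with $K=2/[(4\pi)^{d/2}\Gamma(d/2)]$.
- $g_q=(q^2+\mu^2)^{-\gamma/2}$, with $0<\gamma\le2$.
- $D(u)=\Delta(0)-\Delta(u)$, $\ \sigma=D'(0^+)$, $\ a=\Delta''(0^+)$.
- $I_k=\int_{|p|>k}g_p^2$ and $I(q)=\int_pg_pg_{p+q}$, with an ultraviolet cutoff $\Lambda$.
- $\psi$ is the digamma function and $\gamma_E$ is Euler's constant.

## I. The field theory of seed-centered avalanches

### I.1 The model and its fixed point

The interface obeys

$$\eta\,\partial_tu_{xt}=-\int_yg^{-1}_{xy}(u_{yt}-vt)+F(x,u_{xt}),\qquad \overline{F(x,u)F(x',u')}=\delta^d(x-x')\Delta(u-u').$$

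We work in the steady state with $v\to0^+$, where $\dot u\ge0$ [12]. Let $\hat u$ be the response field conjugate to $u$, and write $\hat u=-\partial_t\tilde u$. Averaging over disorder produces a weight $e^V$, with two equivalent forms [7]:

$$V=\frac12\int_{xtt'}\hat u_{xt}\hat u_{xt'}\,\Delta(u_{xt}-u_{xt'}),\tag{I.1}$$

$$V=\sigma\int_{xt}\tilde u_{xt}^2\,\dot u_{xt}-\frac12\int_{xtt'}\tilde u_{xt}\dot u_{xt}\,\tilde u_{xt'}\dot u_{xt'}\,\Delta''(u_{xt}-u_{xt'}).\tag{I.2}$$

In (I.2), $\Delta''$ denotes the regular part of the second derivative. The propagators $\langle u\hat u\rangle$ and $\langle\dot u\tilde u\rangle$ both equal $\theta(t)\eta^{-1}e^{-t/(\eta g_q)}$. Their time integral $g_q$ is not renormalized, by the statistical tilt symmetry.

We use the following known results [9, 10, 11]. Integrating out the modes $|p|>k$ gives, at one loop,

$$-k\partial_k\Delta_k=-Kk^{-\epsilon}\big(D_k^2/2\big)''.\tag{I.3}$$

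Short-range disorder flows to

$$\Delta_k(u)=\frac{\zeta\xi^2}{K}k^{\epsilon-2\zeta}\Delta_*(k^\zeta u/\xi),\qquad \Delta_*(y)-1-\ln\Delta_*(y)=\frac{y^2}{2},\tag{I.4}$$

where $0<\Delta_*\le1$, $\zeta=\epsilon/3+O(\epsilon^2)$, and $\xi$ is non-universal. For $y\ge0$ and $D_*=1-\Delta_*$ this implies

$$D_*D_*'=y\Delta_*,\qquad D_*=y-\frac{y^2}{3}+\frac{y^3}{36}+O(y^4).\tag{I.5}$$

Hence $\sigma_k=(\zeta\xi/K)k^{\epsilon-\zeta}$ and $Kk^{-\epsilon}a_k=2\epsilon/9$.

Finally, $S_m=\sigma/\mu^{2\gamma}$ holds exactly with the fully renormalized $\sigma$ [1, 7]. To leading order, (1) therefore reads $S=(\zeta\xi/K)\ell^{d+\zeta}$.

### I.2 Seed-centered averages

Choose times $t_i<0<t_f$, both far from $0$ compared with the duration of an avalanche. Set $S_x=u_{xt_f}-u_{xt_i}$ and let $\delta w=v(t_f-t_i)\to0$.

From now on, $\tilde u$ without subscripts is the field at $x=t=0$. Inserting it applies an infinitesimal step of force at that point. For an observable $\mathcal O$, the seed-centered average is [1, 2]

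$$\langle \mathcal O\rangle_S=\frac{\big\langle\tilde u\,\mathcal O\,\delta(S-\int_xS_x)\big\rangle}{\big\langle\tilde u\,\delta(S-\int_xS_x)\big\rangle}.\tag{I.6}$$

*A selection rule.* Call a response field *free* if it is not multiplied by $\dot u$ at the same point and time. No response field in (I.2) is free.

Take any diagram at $S>0$ and follow a line backward in time from the factor $\delta(S-\int_xS_x)$. It ends on a response field. If that field is not free, continue from the velocity next to it.

This chain must stop either on a free field of the inserted operator or on the driving term $\mu^\gamma v\int_{xt}\tilde u_{xt}$. Since the chain has a finite duration, the second possibility costs a factor $\delta w$. Thus **operators without a free response field can be dropped**. Physically, such operators cannot start an avalanche.

## II. The short-distance expansion at the seed

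### II.1 The expansion at tree level

Let $1/\ell\ll k\ll q$ and integrate out the fast modes $|p|>k$. We write $U$ for the slow part of the displacement $S_{x=0}$ of the seed.

In the product $\tilde u\,S_q$, the two factors may be contracted with each other. This gives the constant $g_q$, which drops out at $S>0$. Otherwise each factor excites a fast field. On the time scale of the slow modes these fields are

$$\delta\dot u_{xt}=g_qe^{iqx}\delta(t),\qquad \delta\tilde u_{xt}=g_qe^{-iqx}\,\mathbf 1_{t_i<t<t_f}.$$

We insert one of each in (I.2). By translation invariance, the remaining slow operator can be placed at the origin.

The first term of (I.2) gives $2\sigma g_q^2\tilde u$. In the second term, a free response field is left only if $\delta\dot u$ replaces the velocity at one time and $\delta\tilde u$ replaces the response field at the other. This gives

$$-g_q^2\,\tilde u\int_{t_i}^{t_f}dt'\,\dot u_{0t'}\,\Delta''(u_{0t'}-u_{00})=g_q^2\,\tilde u\,[D'(U)-\sigma],$$

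because nothing moves between $t_i$ and $0$. Adding the two terms,

$$\tilde u\,S_q\simeq g_q^2\,\tilde u\,C(U),\qquad C(U)=\sigma+D'(U).\tag{II.1}$$

At $\epsilon=0$, $u$ is dimensionless and $\tilde u$ has momentum dimension $\gamma$. Operators with more response fields or with derivatives are therefore suppressed by powers of $1/(q\ell)$ whose exponents stay positive as $\epsilon\to0$.

On the other hand, all the operators $\tilde u\,U^n$ have the same dimension. As for the disorder itself [9], we must renormalize a whole function.

### II.2 Renormalization of the operators $\tilde u\,\phi(U)$

Consider the one-loop irreducible diagrams with one insertion of $\tilde u\,\phi(U)$. With $n$ disorder vertices, the loop has $n+1$ lines and degree of divergence $d-(n+1)\gamma$.

For $n=0$ the result is $\phi'(U)\int_pg_p$, which has no free response field. For $n\ge2$ the loop converges. For $n=1$ there are two diagrams.

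(a) *The field $\tilde u$ and one leg of $\phi$ end on the vertex.* This is the diagram of Sec. II.1 with its momentum integrated over. It gives $I_k\,\tilde u\,[\sigma+D'(U)]\,\phi'(U)$.

(b) *Two legs of $\phi$ end on the vertex.* Both response fields in (I.2) are replaced by $\delta\tilde u$. Their coefficient is

$$\sigma U-\frac12\int_0^U\!\!\int_0^U\Delta''(u-u')\,du\,du'=\sigma U-\big[\Delta(U)-\Delta(0)+\sigma U\big]=D(U).$$

The two possible contractions cancel the $\frac12$ in $\frac12\phi''$. This diagram gives $I_k\,\tilde u\,D(U)\,\phi''(U)$.

The family of operators is therefore closed, and

$$-k\partial_k\phi_k=Kk^{-\epsilon}\mathcal L\phi_k,\qquad \mathcal L=D(U)\,\partial_U^2+\big[\sigma+D'(U)\big]\partial_U,\tag{II.2}$$

with $D=D_k$ and $\sigma=\sigma_k$. This is our basic equation.

### II.3 The coefficient at one loop

We now compute the first correction to $C(U)$, which will give the amplitude $A$. We use the form (I.1), so that the calculation also tests (II.2).

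For well-separated times $t>t'$, write $U_x=u_{xt}-u_{xt'}$. To one loop, the coefficient of $\hat u_{xt}\hat u_{yt'}$ in the effective vertex is

$$\mathcal K_{xy}=\delta_{xy}\Big[\Delta(U_x)-D''(U_x)\int_zg_{xz}^2D(U_z)\Big]-g_{xy}^2\Big[D'(U_x)D'(U_y)+\sigma D'(U_x)-\sigma D'(U_y)\Big].\tag{II.3}$$

The integral over $z$ arises when both response fields of one vertex are contracted with the other vertex.

The last bracket comes from the pair of vertices $\hat u_{xt}\hat u_{xs}\Delta(u_{xt}-u_{xs})$ and $\hat u_{yt'}\hat u_{ys'}\Delta(u_{yt'}-u_{ys'})$. Each of $\hat u_{xs}$ and $\hat u_{ys'}$ is contracted with the opposite vertex, at a slightly later time:

| $\hat u_{xs}$ with | $\hat u_{ys'}$ with | Factor multiplying $g_{xy}^2$ |
|---|---|---|
| $u_{yt'}$ | $u_{xt}$ | $-\Delta'(U_x)\Delta'(U_y)$ |
| $u_{yt'}$ | $u_{xs}$ | $-\Delta'(U_x)\Delta'(0^+)$ |
| $u_{ys'}$ | $u_{xt}$ | $+\Delta'(0^+)\Delta'(U_y)$ |
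| $u_{ys'}$ | $u_{xs}$ | $0$, by causality |

For uniform $U$, the second and third lines cancel and (II.3) gives (I.3). At nonzero momentum they do not cancel.

The step of force changes $U_x$ by $g_qe^{iqx}$ when $t>0>t'$. We linearize (II.3) in this change and contract one of the two response fields with $S_q=u_{qt_f}-u_{qt_i}$.

Let $\chi_f$ be the linearized kernel when the later field carries the momentum, and $\chi_i$ when the earlier one does. A variation at the point that carries the momentum gives the integral $I_k$. A variation at the other end of the loop gives $I(q)$. Hence

$$-\chi_{f,i}=D'+I_k\big[DD'''+(D'\pm\sigma)D''\big]+I(q)\,D''\,(2D'\mp\sigma),\tag{II.4}$$

with the upper signs for $f$.

The remaining response field is integrated by parts, using $\hat u=-\partial_t\tilde u$ and the selection rule:

$$\int_{t'<0}\hat u_{t'}\,\chi_f(u_{t_f}-u_{t'})\to-\tilde u\,\chi_f(U),\qquad -\int_{t>0}\hat u_t\,\chi_i(u_t-u_{t_i})\to-\tilde u\,\chi_i(0^+).$$

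Self-energy insertions on the two external lines change only the friction and leave $g_q$ unchanged. Thus $C=-\chi_f(U)-\chi_i(0^+)$, which at tree level is again (II.1).

It remains to eliminate the bare correlator, which equals $\Delta+I_0(D^2/2)''$ in terms of the fully renormalized one. This replaces $D'$ by $D'-I_0(DD'''+3D'D'')$ and $\sigma$ by $\sigma(1+3aI_0)$. We obtain

$$C=\sigma+D'+(I_k-I_0)\,\mathcal LD'+\big[I(q)-I_0\big]\big[D''(2D'-\sigma)-3a\sigma\big].\tag{II.5}$$

This expression is ultraviolet finite. For every $U$, its dependence on $k$ is the one required by (II.2).

To evaluate it, use a Feynman parameter $X$ with law ${\rm Beta}(\gamma/2,\gamma/2)$. In $d=2\gamma$ and for $q\gg\mu$,

$$I(q)-I_0=-\frac K2\,\mathbb E\ln\Big[1+X(1-X)\frac{q^2}{\mu^2}\Big]\simeq-K\Big[\ln\frac q\mu-\psi(\gamma)+\psi(\gamma/2)\Big].$$

All derivatives of $D$ vanish at large $U$, so

$$C(U=\infty)=\sigma\Big\{1+\frac{2\epsilon}{3}\Big[\ln\frac q\mu-\psi(\gamma)+\psi(\gamma/2)\Big]\Big\}.\tag{II.6}$$

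## III. Resummation: a diffusion in scale

### III.1 Solving the flow

We start the flow at $k\sim q$, where (II.1) holds with $\Delta_q$ and has no large logarithm. Set

$$\tau=\zeta\ln(q/k),\qquad y=k^\zeta U/\xi,\qquad \phi_k(U)=\Phi(\tau,y).$$

By (I.4), equation (II.2) becomes

$$\partial_\tau\Phi=\mathcal L_*\Phi,\qquad \mathcal L_*=D_*\partial_y^2+(1+y+D_*')\,\partial_y.\tag{III.1}$$

Neither $\epsilon$ nor $\gamma$ appears here. This is the backward equation of a diffusion $Y_\tau$, so that $\Phi(\tau,y)=\mathbb E_y\Phi(0,Y_\tau)$. With $B$ a standard Brownian motion, we define

$$dY=\big[1+Y+D_*'(Y)\big]d\tau+\sqrt{2D_*(Y)}\,dB,\qquad Y_0=0,\qquad \Psi(\tau)=\mathbb E\,D_*'(Y_\tau).\tag{III.2}$$

We stop the flow when $k$ is a fixed large multiple of $1/\ell$. Since $|S_p|\le S$, we have $|U|\le KSk^d/d$, and therefore

$$|y|\le\frac{\zeta}{d}(k\ell)^{d+\zeta}=O(\epsilon).$$

At this scale we may replace $\Phi(\tau,y)$ by $\Phi(\tau,0)$. The operator is then a multiple of $\tilde u$, whose average cancels in (I.6).

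The initial condition is $\Phi(0,y)=\sigma_q[1+D_*'(y)]$. We thus find

$$\langle S_q\rangle_S\simeq\sigma_q\,q^{-2\gamma}\big[1+\Psi(\zeta\ln q\ell)\big].\tag{III.3}$$

Since $\sigma_qq^{-2\gamma}=S(q\ell)^{-d-\zeta}$, this is (4).

### III.2 Properties of the crossover function

*The fixed point.* Equation (I.4) can be written $y^2/2=D_*^2\int_0^1s\,ds/(1-sD_*)$. Together with (I.5), this gives

$$D_*'^{\,2}=2\int_0^1\frac{s\,(1-D_*)^2}{1-sD_*}\,ds.$$

The integrand decreases with $D_*$ and is at least $s\Delta_*^2$. Thus $D_*'$ is decreasing, and $\Delta_*\le D_*'\le1$.

*Monotonicity.* In (III.2), the drift is Lipschitz and the noise coefficient is Hölder of order $\frac12$. Pathwise uniqueness and the comparison theorem therefore apply [13], and $Y\ge0$. Since $Y$ starts from its lowest value, it is stochastically increasing in $\tau$. Hence $\Psi$ decreases from $\Psi(0)=1$.

*Small $\tau$.* From (I.5), $\mathcal L_*D_*'=-\frac43+\frac5{18}y+O(y^2)$. Moreover $\mathcal L_*f(0)=2f'(0)$ for any smooth $f$. It follows that

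$$\Psi(\tau)=1-\frac43\tau+\frac5{18}\tau^2+O(\tau^3).\tag{III.4}$$

*Large $\tau$.* Using $(D_*D_*')'=\Delta_*-yD_*'$, we obtain the identity

$$\mathcal L_*\Delta_*=-(D_*D_*')'-(1+y)D_*'=-\Delta_*-D_*'\le-2\Delta_*.\tag{III.5}$$

Let $m(\tau)=\mathbb E\Delta_*(Y_\tau)$. Then $m'=-m-\Psi\le-2m$, so $m\le e^{-2\tau}$. Integrating $(e^\tau m)'=-e^\tau\Psi$ gives

$$\int_\tau^\infty e^s\Psi(s)\,ds=e^\tau m(\tau)\le e^{-\tau}.$$

For $\tau\ge\ln2$, monotonicity then gives $\frac12e^\tau\Psi(\tau)\le\int_{\tau-\ln2}^\tau e^s\Psi\,ds\le2e^{-\tau}$. For smaller $\tau$ we use $\Psi\le1$. We have shown

$$\int_0^\infty e^\tau\Psi(\tau)\,d\tau=1,\qquad 0<\Psi(\tau)\le4e^{-2\tau}.\tag{III.6}$$

### III.3 The tail exponent to order $\epsilon$

Inserting (III.4) in (4) gives

$$\tilde{\mathcal F}(q)\simeq2q^{-2\gamma}\Big[1+\frac49\,\epsilon\ln q+\frac{29}{324}(\epsilon\ln q)^2+\dots\Big].\tag{III.7}$$

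The first logarithm is exactly that of (2). A pure power would require $32/324$ for the second, so the series does not exponentiate.

At large $q$, (III.6) shows that the bracket in (4) tends to $1$, with a correction of at most $4q^{-2\zeta}$. Hence $\tilde\eta=d+\zeta$ to order $\epsilon$.

The local slope of $\tilde{\mathcal F}$ on a logarithmic plot is

$$-\frac{d\ln\tilde{\mathcal F}}{d\ln q}=d+\zeta+\zeta\,\frac{|\Psi'|}{1+\Psi}.$$

At $\tau=0$ this equals $d+5\epsilon/9$. The exponent of [2] is thus the slope at the start of the crossover.

### III.4 Higher orders and the amplitude

We now assume that the theory and its composite operators are renormalizable by local counterterms at each order. For the action, this was verified to two loops in [11].

*Form of the flow.* The counterterms of $\tilde u\,\phi(U)$ have dimension at most $\gamma$. Those that survive the selection rule therefore contain exactly one response field and no other dimensionful factor.

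The correlation functions of $\tilde u\,\phi(U)$ involve only one avalanche, started at $t=0$, and so do their divergent parts. The counterterms are thus again $\tilde u$ times a function of $U$. At each order the flow reads

$$-k\partial_k\phi=\sum_{n\ge1}c_n(U)\,\phi^{(n)}(U),$$

where the $c_n$ are polynomials in $\Delta$ and its derivatives at $U$ and at $0^+$. There is no term $n=0$, because an irreducible loop needs two legs of the insertion and $\tilde u$ supplies only one.

*The constant part.* The coefficient $C(U)$ is a polynomial of the same kind. It is therefore the sum of a constant $C(\infty)$ and a rapidly decaying function. The constant is exactly invariant under the flow, and rapidly decaying functions remain so.

*The decaying part.* Near $y=0$, $\mathcal L_*$ is a four-dimensional radial Laplacian in the variable $2\sqrt y$. At large $y$ it is $\partial_y^2+(1+y)\partial_y$, which is conjugate to a harmonic oscillator. Its spectrum on decaying functions is therefore discrete.

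By (III.5), the positive function $\Delta_*$ satisfies $\mathcal L_*\Delta_*\le-2\Delta_*$, so this spectrum lies in $(-\infty,-2]$. The decaying part is thus smaller than the constant part by $(q\ell)^{-\theta}$, with $\theta\ge2\epsilon/3+O(\epsilon^2)$. Higher orders cannot close this gap at small $\epsilon$.

*The result.* It follows that $\langle S_q\rangle_S\to g_q^2\,C(\infty)$, which does not depend on $S$. By (1), this forces $\tilde{\mathcal F}\propto q^{-d-\zeta}$ to all orders.

Comparing $AS_m(\mu/q)^{d+\zeta}$ with $q^{-2\gamma}$ times (II.6), the logarithms match and the constant term gives $A$ in (3). In particular $A\simeq1-2\epsilon/3$ for $\gamma=2$, and $A\simeq1-(4\ln2)\epsilon/3$ for $\gamma=1$. In real space,

$$\mathcal F(0)-\mathcal F(x)\simeq\frac{A\,|\Gamma(-\zeta/2)|}{2^{d+\zeta}\pi^{d/2}\,\Gamma\big(\frac{d+\zeta}2\big)}\,|x|^\zeta,\qquad x\to0.\tag{III.8}$$

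*Origin of the cusp.* In (II.4), $\chi_f$ vanishes at large $U$. The constant $C(\infty)$ comes from $\chi_i$, that is, from the configuration *before* the avalanche. In that configuration the seed lags behind a point at distance $x$ by an amount of order $|x|^\zeta$.

The term $\Psi$ measures what the final configuration remembers of the seed. This memory is lost once the seed has moved beyond the range of the disorder. This makes quantitative the picture of a lagging seed that [2] attributes to Wyart.

*Values in physical dimensions.* With published roughness exponents [14], the two predictions for $\tilde\eta$ are:

| Elasticity | $d$ | $d+\zeta$ | $4-4\epsilon/9$, from [2] |
|---|---|---|---|
| $\gamma=2$ | 1 | 2.25 | 2.67 |
| $\gamma=2$ | 2 | 2.75 | 3.11 |
| $\gamma=2$ | 3 | 3.36 | 3.56 |
| $\gamma=1$ | 1 | 1.39 | not computed |

The simulations of [2] in $d=1$ indicate a slope near $2.5$. This is compatible with the approach to $d+\zeta$ from above found in Sec. III.3, but it does not decide between the two predictions.

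### III.5 The local size at the seed

We can start the flow (III.1) from an arbitrary function $\phi$. This shows that the displacement of the seed, smoothed on the scale $1/q$, has to leading order the law of $\xi\ell^\zeta e^{-\tau}Y_\tau$, with $\tau=\zeta\ln q\ell$.

From (III.2),

$$e^{-\tau}Y_\tau=\int_0^\tau e^{-s}\big[1+D_*'(Y_s)\big]ds+\int_0^\tau e^{-s}\sqrt{2D_*(Y_s)}\,dB_s.$$

The first integral increases and is at most $2$. The second is a martingale with quadratic variation at most $1$. Both converge, and to leading order in $\epsilon$,

$$S_{x=0}\overset{\rm law}{=}\frac{3K}{\epsilon}\,S\ell^{-d}\,W,\qquad W=\lim_{\tau\to\infty}e^{-\tau}Y_\tau.\tag{III.9}$$

The same two bounds give ${\rm Prob}(W>2+w)\le e^{-w^2/2}$ for $w>0$. In the BFM the corresponding tail is exponential (Sec. IV.2).

The mean is $\mathbb EW=1+\int_0^\infty e^{-\tau}\Psi\,d\tau$. Using $\Psi=-m'-m$ and $m\le e^{-2\tau}$,

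$$\int_0^\infty e^{-\tau}\Psi\,d\tau=1-2\int_0^\infty e^{-\tau}m\,d\tau\ge\frac13.$$

Using the sum rule in (III.6) and $0\le\Psi\le1$,

$$\int_0^\infty e^{-\tau}\Psi\,d\tau=\frac14+\int_0^\infty\Big(e^{-\tau}-\frac{e^\tau}4\Big)\Psi\,d\tau\le\frac14+\int_0^{\ln2}\Big(e^{-\tau}-\frac{e^\tau}4\Big)d\tau=\frac12.$$

Therefore

$$4\le\lim_{\epsilon\to0}\frac{\epsilon\,\mathcal F(0)}{K}=3\,\mathbb EW\le\frac92.\tag{III.10}$$

The BFM gives $2$ for this limit, and exponentiating (2) gives $18/5$. Both values are excluded.

### III.6 The upper critical dimension

At $\epsilon=0$, let $L_k=\ln(\Lambda/k)$. The asymptotic solution of (I.3) is

$$\Delta_k(u)=\frac{\xi^2}{3K}L_k^{-1/3}\,\Delta_*\big(u/\xi L_k^{1/3}\big).$$

With $y=U/(\xi L_k^{1/3})$ and $\tau=\frac13\ln(L_k/L_q)$, equation (II.2) again becomes (III.1). Define $\ell$ by $S=\sigma_{1/\ell}\,\ell^d$. At the end of the flow $y=O(1/L_{1/\ell})$, so the argument of Sec. III.1 gives

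$$\langle S_q\rangle_S\simeq\frac{\xi}{3K\,q^dL_q^{2/3}}\Big[1+\Psi\Big(\frac13\ln\frac{\ln\Lambda\ell}{L_q}\Big)\Big],\qquad S_{x=0}\simeq\xi\,(\ln\Lambda\ell)^{1/3}\,W.\tag{III.11}$$

The running coupling is $O(1/L_q)$, so these forms are asymptotically exact for $1/\ell\ll q\ll\Lambda$. They apply to the case $d=2$, $\gamma=1$, used for domain walls with dipolar forces [1]. There the BFM describes the body of an avalanche, but not the neighborhood of its seed.

## IV. The one-loop shape for arbitrary elasticity, and checks

### IV.1 The shape at fixed $q\ell$

At fixed $q\ell$ we may truncate $\Delta''$ to $a$, and we use the following result of [7, 2]. Let $Z_x[\lambda]$ be the integral of $e^{\int_y\lambda_yS_y}-1$ over avalanches with seed $x$, per unit force. To one loop, $Z$ is the average of the solution $z$ of

$$(g^{-1}-\omega)z=\lambda+\sigma z^2$$

over a formal Gaussian field $\omega_x$ of covariance $-a\,\delta^d(x-y)$. Two counterterms keep the first two moments of $S$ at their exact values.

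Set $G=(g^{-1}-2\sigma Z)^{-1}$ and $J_0=\int_pg_p$. The first-order fluctuation of $z$ is $G\omega Z$. Averaging the equation gives

$$(g^{-1}Z)_x=\lambda_x+\sigma Z_x^2-a\Big[(G_{xx}-J_0)Z_x+\sigma\int_yG_{xy}^2Z_y^2-3\sigma I_0Z_x^2\Big].\tag{IV.1}$$

For uniform $\lambda$, define

$$r=-2\sigma Z,\qquad G_p=\frac1{g_p^{-1}+r},\qquad J=\int_pG_p,\qquad \Pi(q)=\int_pG_pG_{p+q}.$$

Let $R(q)$ be the response of $Z$ to a modulation of $\lambda$ with wave vector $q$. It is the Laplace transform of $\rho(S)\langle S_q\rangle_S$, where $\rho$ is the size density. Linearizing (IV.1) with $\delta G=2\sigma G\,\delta Z\,G$ gives

$$R(q)^{-1}=g_q^{-1}+r+a\Big[J-J_0+3rI_0-2r\Pi(q)-\frac{r^2}2\partial_r\Pi(q)\Big].\tag{IV.2}$$

*The scaling regime.* Set $\mu=\sigma=1$ and take $r\gg1$. Introduce

$$\alpha=\frac{aK}{\gamma}=\frac{2\epsilon}{9\gamma},\qquad c=\frac\gamma2\big[\psi(1)-\psi(\gamma)\big],\qquad L=\ln r+c.$$

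In $d=2\gamma$ we have $J-J_0+rI_0=r^2\int_pg_p^2G_p\simeq(K/\gamma)\,rL$. Differentiating in $r$ gives $I_0-\Pi(0)=(K/\gamma)(L+1)$. Also $\Pi(0)-\Pi(q)=(K/\gamma)\,j(q^\gamma/r)$, where

$$j(s)=\frac\gamma K\int_p\frac1{|p|^\gamma+1}\Big[\frac1{|p|^\gamma+1}-\frac1{|p+Q|^\gamma+1}\Big],\qquad |Q|^\gamma=s.\tag{IV.3}$$

Equations (IV.1) and (IV.2) become

$$-4\lambda=r^2\big[1+\alpha(3L+1)\big],\qquad R^{-1}=q^\gamma+r+\alpha r\Big[3L+\frac52+2j-\frac{sj'}2\Big].$$

We eliminate $r$ in favor of $\kappa=2\sqrt{-\lambda}$. With $\nu=2+3c/2$ and $s=q^\gamma/\kappa$,

$$R^{-1}=q^\gamma+\kappa+\alpha\kappa M,\qquad M=\nu+\frac32\ln\kappa+2j(s)-\frac s2j'(s).\tag{IV.4}$$

The shape is the ratio of the inverse Laplace transforms of $R(q)$ and $R(0)$. By (1), the scaling function is read off at $S=1$. There the inverse transforms of $1/\kappa$ and $\ln\kappa/\kappa$ are $1/(2\sqrt\pi)$ and $-\gamma_E/(4\sqrt\pi)$. Hence, with $\kappa=2\sqrt p$ on a Bromwich contour,

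$$\tilde{\mathcal F}(q)=2\sqrt\pi\int\frac{dp}{2\pi i}\,e^p\left[\frac{1+\alpha(\nu-\frac34\gamma_E)}{q^\gamma+\kappa}-\frac{\alpha\kappa M}{(q^\gamma+\kappa)^2}\right]+O(\epsilon^2).\tag{IV.5}$$

*Short-range elasticity.* For $\gamma=2$ we have $\nu=\frac12$ and $j(s)=\int_0^1\ln[1+x(1-x)s]\,dx$. Then

$$M=\frac32\ln\kappa-4+\frac{4s+18}{\sqrt{s(s+4)}}\,{\rm arcsinh}\frac{\sqrt s}2,$$

and (IV.5) coincides with Eq. (9) of [2].

*Long-range elasticity.* For $\gamma=1$ we have $\nu=2$. Use elliptic coordinates in the plane, in which $|p|$ and $|p+Q|$ equal $\frac s2(\cosh\beta\pm\cos\varphi)$. The area element is $|p|\,|p+Q|\,d\beta\,d\varphi$, and the cutoff is $\beta<\ln(4\Lambda/s)$.

The first term of (IV.3) equals $\ln\Lambda-1$. In the second, the integral over $\varphi$ is elementary. With $b=2/s$,

$$j(s)=\ln\frac s4-1+\int_0^\infty\frac{b\,(2\cosh\beta+b)\,d\beta}{(\cosh\beta+b)\sqrt{(\cosh\beta+b)^2-1}}.\tag{IV.6}$$

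Equations (IV.4)–(IV.6) give the one-loop shape for the elasticity of crack fronts and contact lines.

### IV.2 Checks of the short-distance expansion

*Comparison with the direct calculation.* At large $q$, (IV.2) gives

$$g_q^{-2}(R-g_q)\simeq2\sigma Z\big\{1-2a[I(q)-I_0]\big\}-a(J-J_0+rI_0).$$

To the same order, (II.5) reads

$$C=2\sigma-aU-2a\sigma(I_k-I_0)-4a\sigma[I(q)-I_0].$$

In the presence of the source, $\langle\tilde u\rangle=Z$. Up to a constant independent of $\lambda$, $\langle\tilde uU\rangle=\int_{|p|<k}(G_p-g_p)\simeq J-J_0+rI_k$.

The dependence on $k$ cancels in $\langle\tilde uC\rangle$, and the two expressions agree, constants included. The part of the logarithm in (2) that appeared to violate $\tilde\eta=d+\zeta$ is exactly the term $-a\langle\tilde uU\rangle$. It is the linear Taylor term of a function that saturates.

*The Brownian force model.* Here $D=\sigma U$, so $C=2\sigma$ does not flow. This is the exact tail $2q^{-2\gamma}$.

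The generator $\sigma(U\partial_U^2+2\partial_U)$ is that of a squared Bessel process of dimension four. The size at the seed thus has a Gamma law of index two, and $\mathcal F(0)\simeq2K/\epsilon$. For $\gamma=2$ this matches the pole of the exact value $2^{-d}\pi^{1-d/2}/[\Gamma(d/4)\sin(\pi d/4)]$ given in [2].

This Gamma law is the size-biased form of the exponential law found by Le Gall and Merle [15] for the occupation of a small ball by four-dimensional super-Brownian motion.

*Periodic disorder.* For period one, (I.3) has the fixed point $D=\sigma U(1-U)$, with $a=2\sigma$ and $Kk^{-\epsilon}a_k=\epsilon/3$.

In this model there is an exact bound. If the initial configuration is translated forward by one period, the spring pulls it back, so an infinitesimal kick cannot make it advance. The no-passing property [12] then imposes $S_x\le1$.

The diffusion (II.2) respects this bound, since both $D$ and $\sigma+D'=2\sigma(1-U)$ vanish at $U=1$. This tests the drift at displacements of order one.

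Moreover $\mathcal L(1-U)=-a(1-U)$, so $\langle S_x\rangle_S\simeq1-(x/\ell)^{\epsilon/3}$. For $\gamma=2$ this exponent equals $2-d_f$, where $d_f=2-\epsilon/3$ is the dimension of the loop-erased random walk [16]. This is what the spanning-tree description of sandpile waves [17] suggests: a site stays at rest when a random walk started there avoids a long loop-erased path from the seed.

## Conclusion

The cusp of the mean avalanche shape has the roughness exponent of the interface, and its amplitude does not depend on the size of the avalanche. The one-loop formula of [1, 2] is correct at fixed $q\ell$, and we have extended it to every range of elasticity. Its logarithm is the first term of a crossover governed by the whole fixed-point function. For the same reason, the statistics at the seed differ from those of the BFM even as $\epsilon\to0$.

These predictions remain to be tested numerically. The most favorable observable is the mean position of the interface just before a large avalanche, centered on the seed. By Sec. III.4, it should show the singularity (III.8), with the opposite sign, without the crossover that affects the shape itself.
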